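\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\title[Transmission problems with opposite contrasts]{A short proof of the derivative estimates for transmission problems with opposite contrasts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dong and Yang proved that, for two nearby disks of which one conducts much worse and the other much better than the background, all derivatives of the potential are bounded uniformly in the distance and in the conductivities. We prove their theorem by integration by parts. The Green function and its reflection series are replaced by Rellich's identity, summed over the three phases with weights $1$, $2$, and $4$. For derivatives of order $m$, the proof needs $C^{m,\mu}$ data in place of $C^{2m-1,\mu}$. For the homogeneous equation, it applies to smooth inclusions of any shape in any dimension.
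\end{abstract}

\maketitle

\section{Introduction and main result}

This paper concerns the transmission problem
\begin{equation}\label{main}
D_i(a(x)D_iu)=D_if_i\quad\mbox{in}~~\cD,
\end{equation}
where $\cD\subset\bR^2$ is open and bounded. The coefficient $a$ equals a constant $k_j>0$ on $\cB_j$, with $k_0=1$ and
$$
\cB_1=B_{r_1}(\varepsilon/2+r_1,0),\quad \cB_2=B_{r_2}(-\varepsilon/2-r_2,0),\quad \cB_0=\bR^2\setminus\overline{\cB_1\cup\cB_2}.
$$
Thus $u$ is the electric potential in a composite with two circular fibers a distance $\varepsilon>0$ apart. The question is whether its derivatives, which are always taken within each phase $\cB_j$, concentrate in the gap as $\varepsilon\to0$.

For fixed $k_1$ and $k_2$ the gradient stays bounded. This goes back to Bonnetier and Vogelius \cite{BV} for touching disks, and to Li and Vogelius \cite{LV} and Li and Nirenberg \cite{LN} for general inclusions. Li and Weinkove \cite{LW} reproved it for disks by the maximum principle. If both conductivities tend to $0$, or both to $\infty$, the gradient can blow up \cite{AKL,BLY}. For disks, Dong and Li \cite{DL} built a Green function from iterated inversions and obtained bounds of every order with explicit dependence on $\varepsilon$, $k_1$, and $k_2$. We refer to the surveys \cite{Kang,DY2} for further work.

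Inclusions with opposite contrasts, $k_1<1<k_2$, behave differently. Through the spectrum of the Neumann--Poincar\'e operator, Ji and Kang \cite{JK} obtained a uniform bound for $Du$ and a bound of order $\varepsilon^{-(m-1)/2}$ for $D^mu$. Dong and Yang \cite{DY} then showed that $D^mu$ is uniformly bounded for every $m$, provided that $f$ is piecewise $C^{2m-1,\mu}$ and
$$
\gamma:=\frac{1-k_1}{1+k_1}\cdot\frac{k_2-1}{k_2+1}>\frac12.
$$
They write $u$ as a sum of alternating series by means of the Green function of \cite{DL}, take finite differences of order $m$ in the number of reflections, and estimate these in three ranges of the index. Recently Gong and Li \cite[Theorem 1.5]{GL} proved the analogue for two balls in $\bR^3$, with $C^{m-1,\mu}$ data and for all $k_1\le1\le k_2$. They also sum a reflection series, using self-adjointness of the double reflection, Euler's transformation, and interpolation with H\"older bounds.

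We give a proof of the theorem of Dong and Yang that uses no representation of the solution. We assume
\begin{equation}\label{contrast}
0<k_1\le1/2,\qquad 2\le k_2<\infty.
\end{equation}
This includes their range: both factors of $\gamma$ lie in $(0,1)$, so $\gamma>1/2$ forces $k_1<1/3$ and $k_2>3$.

\begin{theorem}\label{main_thm}
Let $m\ge1$ be an integer, $\mu\in(0,1)$, and $\cD_1\Subset\cD$, and assume \eqref{contrast}. If $u$ is a weak solution of \eqref{main} and
$$
\|u\|_{L^2(\cD)}\le C_m,\qquad \|f\|_{C^{m,\mu}(\cD\cap\cB_j)}\le C_mk_j,\quad j=0,1,2,
$$
then
$$
|D^mu|\le CC_m\quad\mbox{in}~~\cD_1.
$$
The constant $C$ depends only on $m$, $\mu$, $r_1$, $r_2$, and $\dist(\cD_1,\partial\cD)$, and not on $\varepsilon$, $k_1$, or $k_2$.
\end{theorem}

Since $m\le2m-1$, the case $r_1=r_2=1$, $\cD=B_1(0)$, $\cD_1=B_{1/2}(0)$ contains the main theorem \cite[Theorem 1.1]{DY}. The next statement contains its two refinements \cite[Theorems 1.2 and 1.3]{DY}, in which we read the norms of $f$ as taken over $\cD\cap\cB_j$.

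\begin{theorem}\label{global_thm}
In Theorem \ref{main_thm}, suppose also that $\cB_1\cup\cB_2\Subset\cD_1$ and $\|f\|_{C^{m,\mu}(\cB_2)}\le C_m$. Then, with $C$ depending on the same quantities,
$$
|D^mu|\le\frac{CC_m}{k_j+1}\quad\mbox{in}~~\cD_1\cap\cB_j,\quad j=0,1,2.
$$
\end{theorem}

Kang \cite{Kang} asked whether the estimates for opposite contrasts extend to other shapes and to higher dimensions. The limit $k_1=0$, $k_2=\infty$ was treated for strictly convex inclusions in \cite[Theorem 1.4]{DY}, and balls in $\bR^3$ in \cite{GL}. Our argument gives the following answer with no additional work. For general shapes it appears to be new.

\begin{theorem}\label{general_thm}
Let $n\ge2$, and let $\cB_1,\cB_2\subset\bR^n$ be bounded smooth domains with disjoint closures. Assume \eqref{contrast}, and let $u$ be a weak solution of \eqref{main} with $f=0$ in a bounded open set $\cD\subset\bR^n$. Then for $m\ge1$ and $\cD_1\Subset\cD$,
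$$
|D^mu|\le C\|u\|_{L^2(\cD)}\quad\mbox{in}~~\cD_1.
$$
The constant $C$ depends only on $n$, $m$, $\dist(\cD_1,\partial\cD)$, and the shapes of the inclusions. It is independent of their relative position and of $k_1$ and $k_2$.
\end{theorem}

The idea is as follows. When one crosses the gap from $\cB_2$ to $\cB_1$, the conductivity drops at both interfaces. Consequently, if Rellich's identities in $\cB_1$, $\cB_0$, and $\cB_2$ are added with weights $1$, $2$, and $4$, both interfaces contribute positive definite terms; see \eqref{key}. This bounds the $L^2$ norm of $D^\ell u$ on the interfaces by its $L^2$ norm in the phases, up to lower order terms. Green's identity gives a converse bound with a smaller power, and together they bound both norms. The width of the gap never enters.

The identity is due to Rellich \cite{R}. Its use on the two sides of a single interface is due to Escauriaza, Fabes, and Verchota \cite{EFV}; see also \cite{ES}. It is also known in scattering theory that coefficients which are monotone in one direction give a favorable sign in such identities; see for instance \cite{CS}. What we add is the application to derivatives of all orders at two nearly touching interfaces, with weights independent of the conductivities.

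Section 2 fixes notation and collects some elementary facts. Section 3 contains the main estimate, for piecewise harmonic functions. Theorems \ref{main_thm}, \ref{global_thm}, and \ref{general_thm} are deduced from it in Sections 4, 5, and 6.

\section{Preliminary}

In this section and the next, $\cB_1,\cB_2\subset\bR^n$ are bounded smooth domains with disjoint closures, $\cB_0=\bR^n\setminus\overline{\cB_1\cup\cB_2}$, and $\Gamma=\partial\cB_1\cup\partial\cB_2$. Only disks in the plane are needed for Theorem \ref{main_thm}. Positive constants $c$ and $C$ may depend on the shapes, that is, on each inclusion up to a rigid motion. They never depend on the relative position of the inclusions or on $k_1$ and $k_2$.

Let $\nu$ be the unit normal on $\Gamma$ that points \emph{out of} $\cB_2$ and \emph{into} $\cB_1$. We label the sides of $\Gamma$ so that $\nu$ points from the $+$ side to the $-$ side, and denote one-sided limits by superscripts $\pm$. Define the weight
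$$
\omega=1~~\mbox{in}~\cB_1,\qquad \omega=2~~\mbox{in}~\cB_0,\qquad \omega=4~~\mbox{in}~\cB_2.
$$
The ratio $\kappa:=a^-/a^+$ equals $k_1$ on $\partial\cB_1$ and $1/k_2$ on $\partial\cB_2$. Hence, by \eqref{contrast},
\begin{equation}\label{order}
0<\kappa\le1/2\quad\mbox{and}\quad\omega^+=2\omega^-\quad\mbox{on all of}~~\Gamma.
\end{equation}

As in \cite{LV}, we use the fact that nearby interfaces are almost parallel:
\begin{equation}\label{normal}
|\nu(p)-\nu(q)|\le C|p-q|^{1/2}\quad\mbox{for}~~p,q\in\Gamma.
\end{equation}
This is clear if $p$ and $q$ lie on the same boundary. Suppose that $p\in\partial\cB_1$ and $q\in\partial\cB_2$. For some $r>0$ depending only on the shapes, $B_r(p+r\nu(p))\subset\cB_1$ and $B_r(q-r\nu(q))\subset\cB_2$. These balls are disjoint, so $s:=|\nu(p)+\nu(q)|$ satisfies $2r\le|p-q|+rs$. Therefore $|\nu(p)-\nu(q)|^2=(2+s)(2-s)\le4|p-q|/r$.

Let $B$ be a ball, and let $Y$ be a vector field with compact support in $B$ that is smooth off $\Gamma$, is continuous up to $\Gamma$ from each side, and has bounded divergence off $\Gamma$. The divergence theorem in the three phases gives
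\begin{equation}\label{div}
\int_\Gamma(Y^+-Y^-)\cdot\nu=\int_{B\setminus\Gamma}\dv Y.
\end{equation}

The following standard lemma serves only to remove the source term.

\begin{lemma}\label{potential}
Let $n=2$ and let the inclusions be disks. Let $U=\cB_2$, or $U=B\cap\cB_j$ with $j\in\{0,1,2\}$ and $B$ a disk of radius at most $\min\{r_1,r_2\}$. For every $g\in C^{m,\mu}(U;\bR^2)$, $m\ge1$, there is a function $P$ with
$$
\Delta P=\dv g\quad\mbox{in}~~U,\qquad \|P\|_{C^{m+1,\mu}(\overline U)}\le C\|g\|_{C^{m,\mu}(U)},
$$
where $C$ depends only on $m$, $\mu$, $r_1$, and $r_2$.
\end{lemma}

\begin{proof}
Any $x,y\in U$ are joined in $U$ by a path of length at most $2|x-y|$. Indeed, $U$ is convex unless $U=B\cap\cB_0$. In that case each $B\cap\partial\cB_j$ is empty or an arc no longer than a semicircle. Replace each chord that the segment $[x,y]$ cuts from an inclusion by the corresponding subarc, which is at most $\pi/2$ times as long, and push the path slightly into $U$.

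Normalize $\|g\|_{C^{m,\mu}(U)}=1$, and let $g_y$ be the Taylor polynomial of $g$ of degree $m$ at $y$. Repeated integration along these paths gives
$$
|D^\sigma(g-g_y)(x)|\le C|x-y|^{m+\mu-|\sigma|},\qquad|\sigma|\le m,
$$
for $x,y\in U$, and by continuity for $x,y\in\overline U$. Whitney's theorem \cite[Chapter VI, Theorem 4]{S} states that a bounded jet with this property on a closed set extends to $C^{m,\mu}(\bR^2)$, with a bound independent of the set. Multiplying by a cutoff function, we obtain a compactly supported extension $\tilde g$. The Newtonian potential $P$ of $\dv\tilde g$ satisfies the required estimate by \cite[Chapter 4]{GT}.
\end{proof}

The same paths show that $\|g\|_{C^{m,\mu}(U)}\le C\|g\|_{C^{2m-1,\mu}(U)}$ uniformly in $\varepsilon$. We use the norms of $f$ only on such sets $U$, so the hypotheses of \cite{DY} do suffice for our proofs.

\section{Derivatives of piecewise harmonic functions}

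Fix $m\ge1$ and put $N=m+\lfloor(n+1)/2\rfloor$, so that $N=m+1$ in the plane. We call a function piecewise $C^N$ if its derivatives of order at most $N$ are continuous off $\Gamma$ and extend continuously to $\Gamma$ from each side. In this section all balls have the same center, which is arbitrary.

\begin{proposition}\label{prop}
Assume \eqref{contrast}. There is $\rho_0>0$, depending only on $n$, $m$, and the shapes, with the following property. Let $\rho\le\rho_0$, and let $v$ be piecewise $C^N$ in $B=B_\rho$ and satisfy
\begin{equation}\label{transmission}
\left\{
\begin{aligned}
&\Delta v=0&&\mbox{in}~~B\setminus\Gamma,\\
&v^+-v^-=\varphi,\quad D_\nu v^+-\kappa D_\nu v^-=\psi&&\mbox{on}~~B\cap\Gamma.
\end{aligned}
\right.
\end{equation}
If $\|v\|_{L^2(B)}$, $\|\varphi\|_{C^N(B\cap\partial\cB_j)}$, and $\|\psi\|_{C^{N-1}(B\cap\partial\cB_j)}$, $j=1,2$, are at most $1$, then
\begin{equation}\label{conclusion}
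\sum_{\ell=0}^N\|D^\ell v^\pm\|_{L^2(B_{\rho/2}\cap\Gamma)}\le C\quad\mbox{and}\quad\sup_{B_{\rho/8}\setminus\Gamma}|D^mv|\le C,
\end{equation}
where $C$ depends only on $n$, $m$, $\rho$, and the shapes.
\end{proposition}

\begin{proof}
Let $\delta\in(0,1/2)$ be a constant, to be fixed in Step 1. By \eqref{normal}, if $\rho_0$ is small in terms of $\delta$, then after a rotation
$$
|\nu-e_n|\le\delta\quad\mbox{on}~~B\cap\Gamma.
$$
On $B\cap\Gamma$ we write
$$
V_\ell=|D^\ell v^+|+|D^\ell v^-|,\qquad L_\ell=1+V_0+\dots+V_{\ell-1}.
$$

\textbf{Step 1: the Rellich field has a positive jump.} The constants in this step are independent of $\delta$ and $\rho$. For $\xi=(\xi',\xi_n)\in\bR^n$, put
$$
Q(\xi)=|\xi'|^2-\xi_n^2,\qquad A\xi=(\xi',\kappa\xi_n).
$$
Since $0<\kappa\le1/2$,
\begin{equation}\label{key}
2Q(A\xi)-Q(\xi)=|\xi'|^2+(1-2\kappa^2)\xi_n^2\ge\tfrac12|\xi|^2.
\end{equation}

Let $1\le\ell\le N$ and $w=D^\sigma v$, where $|\sigma|=\ell-1$ and $\sigma_n=0$. We claim that
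\begin{equation}\label{diff}
Dw^+=A\,Dw^-+R,\qquad|R|\le C\delta V_\ell+CL_\ell\quad\mbox{on}~~B\cap\Gamma.
\end{equation}
With $D_\Gamma$ denoting the tangential gradient, the interface conditions in \eqref{transmission} give
\begin{equation}\label{vector}
Dv^+=\big(I-(1-\kappa)\nu\otimes\nu\big)Dv^-+D_\Gamma\varphi+\psi\nu.
\end{equation}
For $i<n$, the operator $T_i=D_i-\nu_iD_\nu$ is tangential to $\Gamma$, and $|\nu_i|\le\delta$. By the product rule, $T^\sigma=T_1^{\sigma_1}\cdots T_{n-1}^{\sigma_{n-1}}$ satisfies
$$
|T^\sigma(Dv^\pm)-Dw^\pm|\le C\delta V_\ell+CL_\ell,
$$
because a term in which $\nu$ is differentiated contains at most $\ell-1$ derivatives of $v$. The matrix in \eqref{vector} differs from $A$ by at most $C\delta$ and has bounded tangential derivatives. Applying $T^\sigma$ to \eqref{vector} therefore proves \eqref{diff}.

Now consider the Rellich field
$$
X_\sigma=|Dw|^2e_n-2(D_nw)Dw.
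$$
We have $\dv X_\sigma=-2D_nw\,\Delta w=0$ off $\Gamma$, and $X_\sigma\cdot e_n=Q(Dw)$. By \eqref{key}, \eqref{diff}, and Young's inequality,
\begin{align*}
(2X_\sigma^+-X_\sigma^-)\cdot\nu
&\ge2Q(A\,Dw^-+R)-Q(Dw^-)-C\delta V_\ell^2\\
&\ge\tfrac14|Dw^-|^2-C|R|^2-C\delta V_\ell^2\\
&\ge\tfrac1{12}\big(|Dw^+|^2+|Dw^-|^2\big)-C\delta V_\ell^2-CL_\ell^2.
\end{align*}
Let $X=\sum_\sigma X_\sigma$, summed over all $\sigma$ as above. (In the plane there is just one term.) Since $D_n^2v=-\sum_{i<n}D_i^2v$, every derivative of $v$ of order $\ell$ is a linear combination of those containing $D_n$ at most once. Hence $\sum_\sigma|DD^\sigma v|^2\ge c|D^\ell v|^2$. Summing over $\sigma$ and fixing $\delta$ small, we obtain
\begin{equation}\label{jump}
(2X^+-X^-)\cdot\nu\ge cV_\ell^2-CL_\ell^2\quad\mbox{on}~~B\cap\Gamma.
\end{equation}

\textbf{Step 2: integration by parts.} Take $\eta\in C_0^\infty(B)$ with $0\le\eta\le1$ and $\eta=1$ in $B_{\rho/2}$. For $0\le\ell\le N$, set
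$$
E_\ell=\int_{B\setminus\Gamma}\eta^{2\ell}|D^\ell v|^2,\qquad S_\ell=\int_{B\cap\Gamma}\eta^{2\ell+1}V_\ell^2.
$$
These numbers are finite, and $E_0=\int_Bv^2\le1$. We apply \eqref{div} three times.

First take $Y=\omega\eta v^2e_n$. We have $\omega^+=2\omega^-$ and $\nu_n\ge1/2$, and $|v^+-v^-|\le1$ implies $2(v^+)^2-(v^-)^2\ge cV_0^2-C$. Thus
\begin{equation}\label{trace}
S_0\le C\big(1+E_1^{1/2}\big).
\end{equation}
Next let $1\le\ell\le N$ and take $Y=\omega\eta^{2\ell+1}X$. Since $\dv X=0$, we have $|\dv Y|\le C\eta^{2\ell}|D^\ell v|^2$. By \eqref{order} and \eqref{jump},
\begin{equation}\label{rellich}
S_\ell\le C(1+E_\ell+S_0+\dots+S_{\ell-1}).
\end{equation}
Finally take $Y=\eta^{2\ell}D(|D^{\ell-1}v|^2)$. Since $\Delta(|D^{\ell-1}v|^2)=2|D^\ell v|^2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{green}
E_\ell\le C(S_{\ell-1}S_\ell)^{1/2}+C(E_{\ell-1}E_\ell)^{1/2}.
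\end{equation}

Suppose that $E_0,\dots,E_{\ell-1}\le C$, and put $Z=1+E_\ell$. Then $S_i\le CZ^{1/2}$ for all $i<\ell$. For $\ell=1$ this is \eqref{trace}, and for $\ell\ge2$ the estimates \eqref{trace} and \eqref{rellich} even give $S_i\le C$. Now \eqref{rellich} gives $S_\ell\le CZ$, and \eqref{green} gives
$$
Z\le CZ^{3/4}.
$$
Hence $E_\ell\le C$. By induction, all the $E_\ell$, and then all the $S_\ell$, are bounded for $\ell\le N$. This proves the first estimate in \eqref{conclusion}.

\textbf{Step 3: the pointwise bound.} By Step 2, the traces $D^mv^\pm$ are bounded in $H^{N-m}(B_{\rho/2}\cap\partial\cB_j)$. Since $N-m>(n-1)/2$, the Sobolev embedding on each $\partial\cB_j$, applied after a cutoff, gives a constant $M\le C$ such that $V_m<M$ on $B_{\rho/4}\cap\Gamma$. The function $\max\{|D^mv|-M,0\}$ is subharmonic off $\Gamma$ and vanishes near every point of $B_{\rho/4}\cap\Gamma$. It is therefore subharmonic in all of $B_{\rho/4}$. By the mean value inequality,
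$$
|D^mv|\le M+CE_m^{1/2}\le C\quad\mbox{in}~~B_{\rho/8}\setminus\Gamma.
$$
This is the second estimate in \eqref{conclusion}.
\end{proof}

\section{Proof of Theorem \ref{main_thm}}

By homogeneity, let $C_m=1$. Fix $x_0\in\cD_1$, and let $B=B_\rho(x_0)$ with
$$
\rho=\min\big\{\rho_0,\,r_1,\,r_2,\,\tfrac12\dist(\cD_1,\partial\cD)\big\}.
$$
The field $g=f/a$ has $C^{m,\mu}$ norm at most $1$ on each $B\cap\cB_j$, and $\Delta u=\dv g$ there. Define $P$ separately on these three sets by Lemma \ref{potential}, and put $v=u-P$. Equation \eqref{main} implies that $u$ and, in the weak sense, $a(Du-g)\cdot\nu$ do not jump across $\Gamma$. Hence $v$ is a weak solution of \eqref{transmission} with
$$
\varphi=P^--P^+,\qquad\psi=(g^+-DP^+)\cdot\nu-\kappa(g^--DP^-)\cdot\nu,
$$
and
$$
\|v\|_{L^2(B)}+\|\varphi\|_{C^{m+1,\mu}(B\cap\partial\cB_j)}+\|\psi\|_{C^{m,\mu}(B\cap\partial\cB_j)}\le C,\quad j=1,2.
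$$

It is classical that $v$ is piecewise $C^{m+1}$. This concerns one circle at a time, and we need no bound. Indeed, near a point of $B\cap\Gamma$, let $v^*$ be the composition of $v$ with the inversion in the circle containing that point. On the $+$ side, $v-v^*$ and $v+\kappa v^*$ are harmonic $H^1$ functions with Dirichlet data $\varphi$ and Neumann data $\psi$, respectively. By boundary regularity for the Laplace equation, both are $C^{m+1,\mu}$ up to the circle, and hence so are $v$ and $v^*$.

Proposition \ref{prop}, with $n=2$ and $N=m+1$, now applies to $v/C$. Since $u=v+P$, we obtain
\begin{equation}\label{u_trace}
\sum_{\ell=0}^{m+1}\|D^\ell u^\pm\|_{L^2(B_{\rho/2}(x_0)\cap\Gamma)}\le C
\end{equation}
and $|D^mu|\le C$ in $B_{\rho/8}(x_0)$. As $x_0\in\cD_1$ was arbitrary, the theorem follows.\qed

\section{Proof of Theorem \ref{global_thm}}

Again let $C_m=1$. For $j=0,1$ we have $k_j+1\le2$, so Theorem \ref{main_thm} gives the estimate. For $j=2$, use Lemma \ref{potential} to find $P$ with $\Delta P=\dv f$ in $\cB_2$ and $\|P\|_{C^{m+1,\mu}(\overline{\cB}_2)}\le C$. The function $h=k_2u-P$ is harmonic in $\cB_2$, and the flux condition reads
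$$
D_\nu h=(Du^--f^-+f^+-DP)\cdot\nu\quad\mbox{on}~~\partial\cB_2.
$$
Covering $\partial\cB_2$ by disks on which \eqref{u_trace} holds, we get $\|D_\nu h\|_{H^m(\partial\cB_2)}\le C$. Write $h=\operatorname{Re}\sum_{k\ge0}b_kz^k$, where $z$ is an affine complex coordinate in which $\cB_2$ is the unit disk. By the Cauchy--Schwarz inequality and Parseval's identity,
$$
|D^mh|\le C\sum_{k\ge1}k^m|b_k|\le C\Big(\sum_{k\ge1}k^{2m+2}|b_k|^2\Big)^{1/2}\le C\|D_\nu h\|_{H^m(\partial\cB_2)}\le C.
$$
Thus $k_2|D^mu|\le C$ in $\cB_2$.\qed

\section{The case of general inclusions}

To prove Theorem \ref{general_thm}, normalize $\|u\|_{L^2(\cD)}=1$. A weak solution of $D_i(aD_iu)=0$, with $a$ a positive constant on each side of a single smooth interface, is smooth up to the interface from each side; see \cite[Chapter 3, \S16]{LU} or \cite{LN}. Since $\partial\cB_1$ and $\partial\cB_2$ are disjoint, $u$ is piecewise smooth, and it satisfies \eqref{transmission} with $\varphi=\psi=0$. Proposition \ref{prop}, applied at each point of $\cD_1$ with $\rho=\min\{\rho_0,\frac12\dist(\cD_1,\partial\cD)\}$, gives the result.\qed

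\end{document}
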